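\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the Ph\'uc--Sum theorem]
{A short proof of the Ph\'uc--Sum theorem\\ on the hit problem\\[6pt]
Une preuve courte du th\'eor\`eme de Ph\'uc--Sum\\ sur le hit problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Ph\'uc and Sum gave a lower bound for the number of generators of degree
$(k-1)(2^d-1)$ of $\mathbb F_2[x_1,\ldots,x_k]$ over the mod-2 Steenrod
algebra, and determined when it is attained. Their proof depends on long
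calculations in three, four and five variables. We prove the whole theorem,
equality cases included, starting from the Cartan formula and using none of
these calculations.

\bigskip
\noindent{\bf R\'esum\'e.}
Ph\'uc et Sum ont minor\'e le nombre de g\'en\'erateurs de degr\'e
$(k-1)(2^d-1)$ de $\mathbb F_2[x_1,\ldots,x_k]$ sur l'alg\`ebre de Steenrod
modulo 2, et ont d\'etermin\'e les cas d'\'egalit\'e. Leur preuve repose sur
de longs calculs en trois, quatre et cinq variables. Nous d\'emontrons le
th\'eor\`eme complet \`a partir de la formule de Cartan, sans recourir \`a
ces calculs.

%======================================
\section{Introduction}\label{s1}

The mod-2 Steenrod algebra $\mathcal A$ acts on
$P_k=\mathbb F_2[x_1,\ldots,x_k]$, where $\deg x_j=1$. By the Cartan formula,
the total square $Sq=\sum_{r\geqslant0}Sq^r$ is the algebra homomorphism
sending each $x_j$ to $x_j+x_j^2$ (see \cite{st}).

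A sum of polynomials of the form $Sq^r(g)$ with $r>0$ is said to be {\it hit}.
Write $QP_k$ for the quotient of $P_k$ by the hit polynomials, and $(QP_k)_n$
for its part of degree $n$. Peterson's {\it hit problem} asks for a basis of
$QP_k$, which amounts to a minimal generating set of the $\mathcal A$-module
$P_k$.

The problem was solved by Peterson \cite{pe} for $k\leqslant2$, by Kameko
\cite{ka} for $k=3$, and by Sum \cite{su2} for $k=4$. Theorems of Wood
\cite{wo} and Kameko reduce it to the degrees $s(2^d-1)+2^dm$ with $s<k$.
Work on the case $s=k-1$ includes that of Crabb and Hubbuck \cite{ch}, Repka
and Selick \cite{res}, Nam \cite{na}, Walker and Wood \cite{ww}, Mothebe
\cite{mo1,mo2} and Sum \cite{su1,su2}. For $s=k-1$ and $m=0$, Ph\'uc and Sum
\cite{ps1} obtained the theorem below. This note gives a short,
self-contained proof of it.

\medskip\noindent
{\bf Main Theorem} (Ph\'uc and Sum \cite{ps1}){\bf .} {\it For integers
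$k\geqslant3$ and $d\geqslant1$, put $n=(k-1)(2^d-1)$, $p=\min\{k,d\}$ and
$q=\min\{k,d-1\}$. Then
$$\dim(QP_k)_n\geqslant c(k,d):=\sum_{t=1}^p\binom kt
+(k-3)\binom k2\sum_{t=1}^q\binom kt.$$
Equality holds exactly in the following cases: $k=3$; $k=4$ and
$d\geqslant5$; $k=5$ and $d\geqslant6$.}
\medskip

The only earlier proof known to us is that of \cite{ps1}. Most of its length
lies in the results it quotes to decide equality: the calculations of $QP_3$
and $QP_4$, Sum's inductive formula \cite[Theorem 1.3]{su2}, and a table of
dimensions for $k=5$, obtained in \cite{ps2} by listing several hundred
admissible monomials.

Here these are replaced by two arguments. When $k\geqslant4$ and
$d\leqslant k$, one explicit polynomial shows that the inequality is strict,
so the exact dimension is never needed. In the equality cases, we use the
operators $y\mapsto(x_1\cdots x_k/x_j)y^2$. The relations we need among them
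come from the single identity \eqref{key}, and a summation over subsets then
gives the upper bound. Admissible monomials, the filtration by weight vectors
and Singer's criterion are not used.

Several ingredients are borrowed. The maps $\pi_S$ below are the maps
$p_{(i;I)}$ of \cite{su2,ps1}. The triangular argument for the lower bound
follows \cite{ps1}, as does the choice of an additional spike for
$k\geqslant6$; a lower bound of similar shape is in Mothebe \cite{mo1}.
Lemma~\ref{comm} and the relation $\tau_T=0$ in the proof of
Proposition~\ref{upper} are operator forms of monomial relations in
\cite[Section 3]{su2}, a work which builds on \cite{na}. There the spanning
statement is proved, for a larger class of degrees, by a double induction
with many cases.

Section~\ref{s2} contains three classical facts, with their proofs. Main
Theorem is proved in Section~\ref{s3}, which ends with the application to
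Mothebe's bound given in \cite{ps1}.

%======================================
\section{Preliminaries}\label{s2}

\begin{nota}
Fix $k\geqslant3$, and put $n_d=(k-1)(2^d-1)$ for $d\geqslant0$, so that
$n_{d+1}=k-1+2n_d$. For $S\subset\mathbb N_k=\{1,\ldots,k\}$, set
$$X_S=\prod_{j\notin S}x_j,\qquad \ell_S=\sum_{j\in S}x_j,$$
and abbreviate $X_{\{j\}}$ to $X_j$. The class of $f$ modulo hit polynomials
is written $[f]$.

A monomial $x$ factors uniquely as $uv^2$ with $u$ square-free, and
$\omega_1(x):=\deg u$ is its number of odd exponents. Let $L\subset P_k$ be
the span of the monomials with $\omega_1\leqslant k-2$. Equivalently, $L$ is
spanned by the products $gy^2$ with $\deg g\leqslant k-2$.
\end{nota}

The Cartan formula gives
\begin{equation}\label{cartan}
Sq^r(gy^2)=\sum_{t\geqslant0}Sq^{r-2t}(g)\,(Sq^ty)^2.
\end{equation}
If $w$ is a monomial, viewed as a product of $\deg w$ variables, each term of
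$Sq^r(w)$ arises by squaring $r$ of the factors. It is therefore divisible by
the square of a monomial of degree $r$, and has $\omega_1\leqslant\deg w-r$.
Also $Sq^1(w)=\ell_Sw$, where $S$ indexes the odd exponents of $w$.

\begin{defn}
A {\it spike} is a monomial all of whose exponents have the form $2^t-1$,
$t\geqslant0$.
\end{defn}

\begin{lem}\label{spike}
No spike is a term of a hit polynomial.
\end{lem}

\begin{proof}
The Cartan formula reduces this to one variable. The coefficient of
$x^{2^t-1}$ in $Sq^r(x^{2^t-1-r})$ is $\binom{2^t-1-r}{r}$. For $r>0$ it is
even, since $r$ and $2^t-1-r$ have no binary digit $1$ in common.
\end{proof}

\begin{defn}
On a polynomial algebra in $h$ given variables, {\it Kameko's map} $\kappa$
is the linear map sending a monomial $uv^2$, with $u$ square-free, to $v$ if
$\deg u=h$ and to $0$ otherwise. It satisfies $\kappa(gy^2)=\kappa(g)y$ for
all polynomials $g,y$.
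\end{defn}

\begin{lem}[Kameko \cite{ka}]\label{kameko}
The map $\kappa$ takes hit polynomials to hit polynomials.
\end{lem}

\begin{proof}
If $u$ is square-free and $s>0$, the terms of $Sq^s(u)$ have $\omega_1<h$, so
$\kappa Sq^s(u)=0$. By \eqref{cartan}, $\kappa Sq^{2t+1}=0$ and
$\kappa Sq^{2t}=Sq^t\kappa$.
\end{proof}

\begin{lem}[Wood \cite{wo}]\label{wood}
Let $x$ be a monomial of degree $n$ with $\omega_1(x)=s$. If $(n+s)/2$ is not
a sum of $s$ powers of $2$, then $x$ is hit.
\end{lem}

\begin{proof}
Write $x=uv^2$ with $u$ square-free, and put $r=\deg v$, so that
$(n+s)/2=s+r$. The power series
$w=\prod_{x_j\mid u}\big(\sum_{i\geqslant0}x_j^{2^i}\big)$ satisfies
$Sq(w)=u$, whence $u\,Sq(v)=Sq(wv)$. Comparing parts of degree $n$ gives
$$x=\sum_{i\geqslant0}Sq^i(w_{s+r-i}\,v),$$
where $w_m$ is the part of $w$ of degree $m$. By hypothesis, $w_{s+r}=0$.
\end{proof}

%======================================
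\section{Proof of Main Theorem}\label{s3}

From now on, $S$ and $T$ denote non-empty subsets of $\mathbb N_k$.

\begin{defn}
For $j\in\mathbb N_k$, define the linear map $\psi_j:P_k\to P_k$ by
$$\psi_j(y)=X_jy^2.$$
It takes degree $n_d$ to degree $n_{d+1}$. Whenever $|T|\leqslant e$, fix a
composite $\psi_{T,e}=\psi_{j_1}\cdots\psi_{j_e}$ with
$\{j_1,\ldots,j_e\}=T$.
\end{defn}

\begin{defn}
Given $S$, let $i=\min S$ and $R_S=\mathbb F_2[x_j:j\ne i]\subset P_k$. Let
$\pi_S:P_k\to R_S$ be the algebra homomorphism which is the identity on $R_S$
and sends $x_i$ to $\ell_{S\setminus\{i\}}$.
\end{defn}

The map $\pi_S$ commutes with $Sq$ and has kernel $\ell_SP_k$. In the
expression $\kappa^e\pi_S$, the letter $\kappa$ means Kameko's map of $R_S$,
an algebra in $k-1$ variables. By Lemma~\ref{kameko}, $\kappa^e\pi_S$ takes
hit polynomials to hit polynomials.

\begin{lem}\label{restrict}
We have $\kappa\pi_S(L)=0$ and
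$$\kappa^e\pi_S\psi_{T,e}=\begin{cases}\pi_S,&\text{if }T\subset S,\\
0,&\text{otherwise.}\end{cases}$$
\end{lem}

\begin{proof}
We use $\kappa\pi_S(gy^2)=\kappa\pi_S(g)\cdot\pi_S(y)$. This vanishes if
$\deg g<k-1$, which proves the first assertion.

Let $i=\min S$. The scalar $\kappa\pi_S(X_j)$ is the coefficient of $X_i$ in
$\pi_S(X_j)$. Now $\pi_S(X_i)=X_i$, and
$\pi_S(X_j)=\ell_{S\setminus\{i\}}X_{\{i,j\}}$ for $j\ne i$. So the scalar is
$1$ exactly when $j\in S$. Thus $\kappa\pi_S\psi_j$ equals $\pi_S$ for
$j\in S$ and $0$ for $j\notin S$. Apply this $e$ times.
\end{proof}

\begin{lem}\label{base}
There is a set $C_S\subset R_S\cap L$ of $(k-3)\binom k2$ monomials of degree
$k-1$ whose classes are linearly independent in $QR_S$. If $k\leqslant5$,
then $\dim(QR_S)_{k-1}=1+(k-3)\binom k2$.
\end{lem}

\begin{proof}
Put $h=k-1$. Sort the monomials $uv^2$ of degree $h$ in $R_S$, with $u$
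square-free, according as $\deg v=0$, $\deg v=1$ or $\deg v\geqslant2$. This
gives $(R_S)_h=\mathbb F_2\oplus U\oplus W$, with $U\subset L$ and
$\dim U=h\binom h2$.

Let $w\in R_S$ be a monomial of degree $h-r$, where $r>0$. If $r\geqslant2$,
then $Sq^r(w)\in W$. If $r=1$ and $w=x_j^2w'$, then
$Sq^1(w)=x_j^2Sq^1(w')\in W$. There remain the elements $Sq^1(w)\in U$, for
the $h$ square-free monomials $w$ of degree $h-1$. They are linearly
independent, since each is non-zero and its terms involve exactly the
variables of $w$. Let $U_0$ be their span.

The hit polynomials of degree $h$ lie in $U_0\oplus W$, and
$$\dim U/U_0=h\binom h2-h=(k-3)\binom k2.$$
Take for $C_S$ a set of monomials giving a basis of $U/U_0$. If
$h\leqslant4$, then $W$ is spanned by squares, so all of $U_0\oplus W$ is
hit.
\end{proof}

\begin{prop}\label{lower}
For all $d\geqslant1$, we have $\dim(QP_k)_{n_d}\geqslant c(k,d)$. The
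inequality is strict if $k\geqslant4$ and $d\leqslant k$, and also if
$k\geqslant6$.
\end{prop}

\begin{proof}
Consider the $c(k,d)$ monomials of degree $n_d$
\begin{equation}\label{family}
\psi_{T,d}(1)\quad(|T|\leqslant d),\qquad\quad
\psi_{T,d-1}(y)\quad(|T|\leqslant d-1,\ y\in C_T).
\end{equation}
Let $z$ be a polynomial of degree $n_d$, possibly $0$, such that
\begin{equation}\label{extra}
\kappa^d\pi_S(z)=0\ \text{ for all }S,\qquad
\kappa^{d-1}\pi_S(z)=0\ \text{ for }|S|\leqslant d-1.
\end{equation}
Suppose that
$$F=\sum_{|T|\leqslant d}\gamma_T\psi_{T,d}(1)
+\sum_{|T|\leqslant d-1}\psi_{T,d-1}(y_T)+z$$
is hit, where $\gamma_T\in\mathbb F_2$ and $y_T$ is in the span of $C_T$.
Since $y_T\in L$, Lemma~\ref{restrict} gives
$\kappa^d\pi_S(F)=\sum_{T\subset S}\gamma_T$ for $|S|\leqslant d$. A hit
constant is zero, so all $\gamma_S$ vanish, by induction on $|S|$. It follows
that for $|S|\leqslant d-1$ the polynomial
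$$\kappa^{d-1}\pi_S(F)=y_S+\sum_{T\subsetneq S}\pi_S(y_T)$$
is hit in $R_S$. By Lemma~\ref{base} and induction on $|S|$, all $y_S$
vanish. Hence $z=F$ is hit.

Taking $z=0$, we see that the monomials \eqref{family} are linearly
independent in $QP_k$. Moreover, the inequality is strict as soon as some $z$
satisfying \eqref{extra} is not hit. We give such a $z$ in each case, using
Lemma~\ref{restrict} to check \eqref{extra} and Lemma~\ref{spike} to see that
it is not hit.

\smallskip
i) Let $k\geqslant4$ and $d=1$. Take the spike
$z=x_1^2(x_1\cdots x_{k-3})\in L$.

\smallskip
ii) Let $k\geqslant4$ and $2\leqslant d\leqslant k$. Put
$T=\{1,\ldots,d-1\}$, let $w$ be a product of $k-4$ distinct variables other
than $x_1$ and $x_d$, and take
$$z=\psi_{T,d-1}(\ell_T\,w\,x_d^2).$$
Since $\ell_Twx_d^2\in L$ and $\pi_T(\ell_T)=0$, condition \eqref{extra}
holds. For $S=\{1,\ldots,d\}$, we have $\pi_S(\ell_T)=x_d$, so
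$\kappa^{d-1}\pi_S(z)=wx_d^3$ is a spike of $R_S$. Thus $z$ is not hit.

\smallskip
iii) Let $k\geqslant6$ and $d>k$. The spike
$z_0=x_1^7x_2^7x_{k-3}\prod_{3\leqslant j\leqslant k-4}x_j^3$ has degree
$3(k-1)=n_2$, lies in $L$, and does not involve $x_k$. So
$z=\psi_k^{d-2}(z_0)$ is a spike, and $\kappa^{d-1}\pi_S(z)=0$ for every $S$.
\end{proof}

We turn to the upper bounds. Since $\psi_j^r(g)=X_j^{2^r-1}g^{2^r}$, every
$g\in P_k$ and $r\geqslant1$ satisfy
\begin{equation}\label{key}
\sum_{j=1}^k\psi_j^r(x_jg)
=\sum_{j=1}^kx_j\,X_\emptyset^{2^r-1}g^{2^r}
=Sq^1\big(X_\emptyset^{2^r-1}g^{2^r}\big).
\end{equation}
Write $M_d=(QP_k)_{n_d}$. Put $d_0=0$ if $k=3$, and $d_0=1$ if $k=4,5$.

\begin{lem}\label{comm}
Let $3\leqslant k\leqslant5$ and $d\geqslant d_0$.

{\rm i)} The $\psi_j$ induce maps $M_d\to M_{d+1}$, whose images span
$M_{d+1}$.

{\rm ii)} The map $\psi_{j_1}\cdots\psi_{j_e}:M_d\to M_{d+e}$ depends only on
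$e$ and the set $\{j_1,\ldots,j_e\}$.
\end{lem}

\begin{proof}
Let $x$ be a monomial of degree $n_{d+1}$ and $s=\omega_1(x)$. Then
$s\equiv k-1\pmod2$, so either $x=\psi_j(y)$ for some $j$ and $y$, or
$s\leqslant k-3$. In the second case $x$ is hit. Indeed, if $s=0$, then $x$
is a square. Otherwise $d\geqslant1$, and $(k,s)$ is $(4,1)$ or $(5,2)$. The
number $(n_{d+1}+s)/2$ is then $3\cdot2^d-1$ or $2^{d+2}-1$, respectively.
The first is not a power of $2$ and the second is not a sum of two powers of
$2$, so Lemma~\ref{wood} applies. In particular,
\begin{equation}\label{Lhit}
\text{every element of $L$ of degree $n_{d+1}$ is hit.}
\end{equation}
By \eqref{cartan},
$$\psi_j(Sq^ry)=Sq^{2r}(\psi_jy)+\sum_{t>0}Sq^{2t}(X_j)(Sq^{r-t}y)^2,$$
and the last sum lies in $L$. So $\psi_j$ preserves hit polynomials of degree
$n_d$, and i) follows.

For $i\ne j$ and $y$ of degree $n_d$, apply \eqref{key} to
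$g=X_{\{i,j\}}y^2$. We have $x_ig=\psi_j(y)$ and $x_jg=\psi_i(y)$. For
$l\ne i,j$, the element $x_lg$ lies in $L$, so $\psi_l^r(x_lg)$ is hit by
\eqref{Lhit} and i). Therefore
$$\psi_i^r\psi_j=\psi_j^r\psi_i\quad\text{on }M_d,\ \text{ for every }
d\geqslant d_0.$$
The case $r=1$ says that the $\psi_j$ commute. The case $r=2$ then lets us
replace a repeated factor of a composite by any other factor occurring in it.
This proves ii).
\end{proof}

\begin{prop}\label{upper}
If $k=3$, or if $k\in\{4,5\}$ and $d>k$, then $\dim M_d\leqslant c(k,d)$.
\end{prop}

\begin{proof}
Let $k=3$. Since $M_0$ is spanned by $[1]$, Lemma~\ref{comm} shows that $M_d$
is spanned by the $c(3,d)$ classes $[\psi_{T,d}(1)]$ with $|T|\leqslant d$.

Now let $k\in\{4,5\}$ and $e=d-1\geqslant k$. The map
$\psi_{T,e}:M_1\to M_d$ is defined for every $T$, and by Lemma~\ref{comm} the
images of these maps span $M_d$. Put
$$\theta_S=\sum_{T\supset S}\psi_{T,e}:M_1\longrightarrow M_d.$$
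By descending induction on $|T|$, each $\psi_{T,e}$ is a sum of maps
$\theta_S$. So the images of the $2^k-1$ maps $\theta_S$ also span $M_d$. We
claim that
\begin{equation}\label{claim}
\theta_S[\ell_Sy]=0\quad\text{for all $S$ and all $y\in(P_k)_{k-2}$}.
\end{equation}

Set $\tau_T(y)=\sum_{j=1}^k\psi_{T\cup\{j\},e}[x_jy]$. If $T\ne\mathbb N_k$,
then $|T|\leqslant e-1$, so Lemma~\ref{comm}\,ii) and \eqref{key} give
$$\tau_T(y)=\psi_{T,e-1}\Big[\sum_{j=1}^k\psi_j(x_jy)\Big]=0.$$
Add the $\tau_T(y)$ over all $T\supset S$. An index $j\in S$ contributes
$\theta_S[x_jy]$. An index $j\notin S$ contributes $0$, because two sets $T$
which differ only in $j$ give the same term. Hence
$$\theta_S[\ell_Sy]=\sum_{T\supset S}\tau_T(y)=\tau_{\mathbb N_k}(y).$$

The right-hand side is linear in $y$ and {\it does not depend on $S$}. It
therefore vanishes whenever $\ell_Sy$ is hit for at least one $S$, and it
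remains to see that such polynomials $y$ span $(P_k)_{k-2}$. A monomial $y$
which is not a square has this property: $\ell_Sy=Sq^1(y)$ when $S$ indexes
its odd exponents. This leaves only the monomials $x_i^2$, for $k=4$. But for
$j\ne i$, the polynomial $x_i^2+x_ix_j$ has the property too, since
$x_j(x_i^2+x_ix_j)=Sq^1(x_ix_j)$. This proves \eqref{claim}.

As $\pi_S$ is a surjection of $\mathcal A$-modules with kernel $\ell_SP_k$,
the quotient of $M_1$ by the classes $[\ell_Sy]$ is $(QR_S)_{k-1}$. By
\eqref{claim}, $\theta_S$ factors through this quotient. Lemma~\ref{base} now
yields
\[\dim M_d\leqslant(2^k-1)\Big(1+(k-3)\binom k2\Big)=c(k,d).\qedhere\]
\end{proof}

\begin{proof}[Proof of Main Theorem]
Proposition~\ref{lower} gives the inequality, and shows that it is strict
unless $k=3$, or $k\in\{4,5\}$ and $d>k$. In these remaining cases,
Proposition~\ref{upper} gives equality.
\end{proof}

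Let $N(k,n)$ count the spikes of degree $n$ in $P_k$. The family
\eqref{family} also yields the following consequence. Omitting its last term
gives the bound of Mothebe \cite{mo2}.

\begin{corl}[Ph\'uc and Sum \cite{ps1}]
In the notation of Main Theorem,
$$\dim(QP_k)_n\geqslant N(k,n)+\sum_{t=2}^p\binom kt
+(k-3)\binom k2\sum_{t=2}^q\binom kt.$$
\end{corl}

\begin{proof}
A monomial in \eqref{family} with $|T|\geqslant2$ is not a spike: if $\psi_j$
is its outermost operator, the exponent of $x_j$ is even and positive. These
monomials are linearly independent in $QP_k$, and by Lemma~\ref{spike} they
remain so after all the spikes of degree $n$ are added to them.
\end{proof}

%======================================
\end{document}
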